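# A Direct Proof of the Semantic Characterization of Linear Logic by Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudes, Mazza and Tortora de Falco characterized the cut-free nets of linear logic by levels as those whose denotation, in a swap-sensitive model of linear logic, is fixed by a sequence of involutions. We prove this by a single induction. Since the inference rules are interpreted naturally, each involution slides from the conclusion of a proof to its axioms, where both implications can be read off. The argument uses no cut-elimination, no auxiliary logical system and no auxiliary model. It also isolates the one case, involving axioms without atoms, in which the original statement needs correcting. We add short proofs of the interactive and geometric characterizations and of the construction of stratified models.

## Introduction

A proof of linear logic belongs to *linear logic by levels* ($\mathbf L^3$) when its formulas can be given integer indexes which change only at modalities and agree on the two sides of every axiom. For a cut-free proof the indexes are determined by the conclusion, so only the axioms need checking.

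Boudes, Mazza and Tortora de Falco (2015), henceforth BMT, showed that denotational semantics can perform this check. They attach to each formula $A$ a sequence of involutions $s^A_k$ of its interpretation. Their main theorem says that, in a *swap-sensitive* model, a cut-free net of conclusion $A$ is in $\mathbf L^3$ iff its denotation is fixed by every $s^A_k$.

We derive this theorem from one observation: *applying $s^A_k$ to the denotation of a proof changes only the denotation of its axioms*.

### Background

**Levels and their semantics.** Baillot and Mazza (2010) introduced $\mathbf L^3$ as an extension of Girard's (1998) elementary linear logic with the same kind of complexity bound. For elementary linear logic, a semantic characterization of cut-free proofs had been given by Laurent and Tortora de Falco (2006). The characterization of $\mathbf L^3$ is Theorem 26 of BMT. Throughout, we refer to the statements and numbering of their arXiv version.

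**The original proof.** The only earlier proof we know is that of BMT, which treats the two implications separately.

- For soundness, objects with involutions are shown to form a model of linear logic (Lemmas 10–12, Theorem 13). Nets of $\mathbf L^3$ are then translated into a stratified linear logic, which is interpreted in that model through a second sequent calculus (Proposition 2, Lemmas 5, 6 and 16).
- For the converse, the involutions are realized as nets in a syntactic model (Lemma 19). Their interaction with a proof is analyzed by following indexes and residues along cut-elimination (Lemmas 20–22). The outcome is transferred to other models by factoring the interpretation (Proposition 24, Lemma 25).

**Naturality.** The view of proofs as natural families of morphisms is due to Girard, Scedrov and Scott (1992), among others, and was developed for linear logic by Blute (1993). The invariance of proofs under group actions goes back to Läuchli (1970); see Blute and Scott (1996) for the linear case. Our induction is of the same kind, except that it also computes what happens to a proof that is *not* invariant.

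### Detecting levels by naturality

Sect. 1 gives the definitions needed to state the theorem. The proof consists of Lemma 1 and the few lines following Theorem 2, and replaces both chains of results above. We use no result of BMT. We do keep one idea from their Swapping Lemma: a faulty axiom is exposed by choosing $k$ to be one of its two indexes.

The statement needs a small correction. An axiom on a formula without atoms, such as $\vdash\bot,1$, may violate the level discipline without any model noticing. What the semantics detects is whether the *$\eta$-expansion* of the net is in $\mathbf L^3$, and we prove this for all cut-free nets. It yields the original equivalence for every net for which that equivalence is true (Sect. 2.3). This includes all nets with atomic axioms and all nets without units.

### Companion results

Sect. 3 proves BMT's interactive and geometric characterizations, and their theorems on the construction of stratified models. These proofs are shortened forms of known arguments, and Sect. 2 does not depend on them.

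## 1. Nets and Their Interpretation

### 1.1. Nets and levels

Formulas are built from atoms $Z,Z^\perp$ and units $1,\bot$ by means of $\otimes$, $⅋$ and the *modalities* $!$, $?$, $\S$. Negation is given by the De Morgan laws, with $(\S B)^\perp=\S B^\perp$. Sequents may also contain expressions $\flat B$, which are not formulas.

| Rule | Premises | Conclusion | Interpretation |
|---|---|---|---|
| axiom | | $\vdash B^\perp,B$ | $\ulcorner\mathrm{id}\urcorner$ |
| one | | $\vdash 1$ | $\mathrm{id}_1$ |
| empty mix | | $\vdash$ | a fixed arrow $1\to\bot$ |
| bottom | $\vdash\Gamma$ | $\vdash\Gamma,\bot$ | $x$ |
| par | $\vdash\Gamma,B,C$ | $\vdash\Gamma,B⅋C$ | $x$ |
| paragraph | $\vdash\Gamma,B$ | $\vdash\Gamma,\S B$ | $x$ |
| flat | $\vdash\Gamma,B$ | $\vdash\Gamma,\flat B$ | $(\mathrm{id}⅋\mathrm{der})\circ x$ |
| why not | $\vdash\Gamma,\flat B,\dots,\flat B$ ($n\ge0$ copies) | $\vdash\Gamma,?B$ | $(\mathrm{id}⅋\mathrm{ctr}_n)\circ x$ |
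| promotion | $\vdash\flat\Gamma,B$ | $\vdash\flat\Gamma,!B$ | $\mathrm{prom}\circ{!x}\circ m_0$ |
| tensor | $\vdash\Gamma,B$ and $\vdash\Delta,C$ | $\vdash\Gamma,\Delta,B\otimes C$ | $\mathrm{ten}\circ(x\otimes y)$ |
| cut | $\vdash\Gamma,B$ and $\vdash\Delta,B^\perp$ | $\vdash\Gamma,\Delta$ | $(\mathrm{id}⅋\mathrm{ev})\circ\mathrm{ten}\circ(x\otimes y)$ |
| mix | $\vdash\Gamma$ and $\vdash\Delta$ | $\vdash\Gamma,\Delta$ | $\mathrm{mix}\circ(x\otimes y)$ |

*Table 1. The rules and their standard interpretation (Sect. 1.2). The arrows $x,y$ interpret the premises.*

A derivation in the calculus of Table 1 builds a *net*, whose nodes are called links and whose edges are labelled by formulas or $\flat$-expressions. The mix rules add no link. Promotion draws a box, with an *of course* link from $B$ to $!B$ and a *pax* link from $\flat C$ to $\flat C$ for each member of the context. Every other rule adds one link bearing its name.

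A *DR-net* is a net built in this way with no $\flat$-expression among its conclusions. By the sequentialization theorem, being built by these rules is equivalent to the Danos–Regnier acyclicity condition (Danos and Regnier, 1989; Fleury and Retoré, 1994; Girard, 1996). These are therefore the DR-nets of BMT.

**Definition 1 (Quasi-indexing, $\mathbf L^3$).** Call the paragraph, of course and why not links *modal*. A *quasi-indexing* of a DR-net assigns an integer to each edge in such a way that:

- the conclusions of the net have index $0$;
- if the conclusion of a modal link has index $i$, its premises have index $i+1$;
- at every other link, axioms excepted, all incident edges have the same index.

An axiom is *matched* if its two conclusions have the same index. A DR-net is in $\mathbf L^3$ if it has a quasi-indexing in which all axioms are matched.

One usually asks only that the conclusions have a common index; subtracting a constant makes it $0$. BMT credit quasi-indexings to Gaboardi, Roversi and Vercelli (2009). A cut-free DR-net has exactly one quasi-indexing, which counts the modal links between each edge and the conclusion below it.

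The *$\eta$-expansion* $\pi_\eta$ of $\pi$ replaces each axiom $\vdash B^\perp,B$ by the usual cut-free proof with atomic axioms. If the axiom has indexes $i,j$, each occurrence of an atom under $d$ modalities in $B$ produces an axiom with indexes $i+d,j+d$. No other axioms are produced. Hence, for cut-free $\pi$,

$$\pi_\eta\in\mathbf L^3\iff\text{every axiom of }\pi\text{ whose formula contains an atom is matched.}\tag{1}$$

Call a cut-free DR-net *exceptional* if it has mismatched axioms and none of them contains an atom. By (1), any other cut-free DR-net is in $\mathbf L^3$ iff its $\eta$-expansion is.

### 1.2. Categorical models

A *model* of linear logic is a $*$-autonomous category $\mathcal L$ with finite products, together with a symmetric monoidal adjunction $L\dashv M$, where $L:\mathcal M\to\mathcal L$ and $\mathcal M$ is Cartesian. It provides covariant functors $\otimes$, $⅋$, $!=LM$ and $?$. We leave implicit the canonical natural isomorphisms for associativity, units, exchange and De Morgan duality.

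We recall the standard interpretation (see Melliès, 2009). Once objects are assigned to the atoms, each formula $B$ denotes an object $\underline B$, where $\S$ is ignored and $\flat$ is read as $?$. A derivation of $\vdash C_1,\dots,C_n$ denotes an arrow $1\to\underline{C_1}⅋\cdots⅋\underline{C_n}$, computed as in Table 1. There, $m_0:1\to{!1}$ is a fixed arrow, and the following families are natural in all the objects displayed (see Appendix A):

$$\begin{aligned}
\mathrm{der}&:U\to{?U},\\
\mathrm{ctr}_n&:{?U}⅋\cdots⅋{?U}\to{?U},\\
\mathrm{prom}&:{!({?V_1}⅋\cdots⅋{?V_n}⅋U)}\to{?V_1}⅋\cdots⅋{?V_n}⅋{!U},\\
\mathrm{ten}&:(G⅋U)\otimes(D⅋V)\to G⅋D⅋(U\otimes V),\\
\mathrm{mix}&:G\otimes D\to G⅋D.
\end{aligned}$$

The *name* $\ulcorner u\urcorner:1\to U^\perp⅋U$ of $u:U\to U$ is its currying, and $\mathrm{ev}:U\otimes U^\perp\to\bot$ is evaluation. For $f,g:U\to U$, naturality of currying gives

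$$(f^\perp⅋g)\circ\ulcorner\mathrm{id}\urcorner=\ulcorner g\circ f\urcorner,\qquad \mathrm{ev}\circ(f\otimes g^\perp)=\mathrm{ev}\circ((g\circ f)\otimes\mathrm{id}).\tag{2}$$

The interpretation is invariant under $\eta$-expansion.

To speak of the denotation of a DR-net presupposes that the model interprets the mix rules if the net needs them, and we follow this convention. The choice of a derivation plays no role below. We fix one for the net under study, and obtain derivations of related nets by substituting for its atoms and replacing its axioms.

### 1.3. Involutions and swaps

Fix a model and an object $\Xi$, and let $\gamma$ be the symmetry of $\Xi\otimes\Xi$. We write $[\![\pi]\!]$ for the denotation of $\pi$ when every atom $Z$ is assigned $\Xi\otimes\Xi$, and $\mathcal X(\pi)$ for its denotation when every atom is assigned $\Xi$. From now on, $\underline A$ refers to the first assignment.

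**Definition 2 (Shifted interpretation).** For $k\in\mathbb Z$, define $s^A_k:\underline A\to\underline A$ as follows. On atoms, $s^Z_0=\gamma$, $s^Z_k=\mathrm{id}$ for $k\ne0$, and $s^{Z^\perp}_k=(s^Z_k)^\perp$. On units, $s_k$ is the identity. Finally,

$$s^{B\otimes C}_k=s^B_k\otimes s^C_k,\qquad s^{B⅋C}_k=s^B_k⅋s^C_k,$$
$$s^{\S B}_k=s^B_{k-1},\qquad s^{!B}_k={!s^B_{k-1}},\qquad s^{?B}_k={?s^B_{k-1}}.$$

We set $(\!|A|\!)=(\underline A,(s^A_k)_{k\in\mathbb Z})$. For $x:1\to\underline A$, we write $x\in(\!|A|\!)$ if $s^A_k\circ x=x$ for all $k$.

This is BMT's definition, unfolded. By functoriality of the connectives, each $s^A_k$ is an involution and $s^{A^\perp}_k=(s^A_k)^\perp$.

Fix an atom $X$. There are two cut-free nets with atomic axioms and conclusions $X^\perp⅋X^\perp,\ X\otimes X$. The *straight* one links left premise to left premise and right to right. The *crossed* one links left to right. Their images under $\mathcal X$ are $\ulcorner\mathrm{id}\urcorner$ and $\ulcorner\gamma\urcorner$, respectively.

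**Definition 3 (Swap-sensitivity).** Write $\rho'\prec\rho$ if $\rho'$ results from $\rho$ by turning one or more straight subnets into crossed ones. The model, with its chosen object $\Xi$, is *swap-sensitive* if $\rho'\prec\rho$ implies $\mathcal X(\rho')\ne\mathcal X(\rho)$ for every cut-free DR-net $\rho$ with atomic axioms.

Let $\pi$ have atomic axioms and let $S$ be a set of its axioms. We write $\pi^S$ for the net obtained by substituting $X\otimes X$ for every atom $Z$, the crossed net for each axiom in $S$, and the straight net for each other axiom. We put $\pi^\bullet=\pi^\emptyset$. Thus $\pi^S\prec\pi^\bullet$ whenever $S\neq\emptyset$.

## 2. Detecting Levels by Naturality

### 2.1. Sliding an involution to the axioms

Suppose that each axiom $a$ of $\pi$, of conclusions $B^\perp,B$, is given an endomorphism $u_a$ of $\underline B$. We write $[\![\pi]\!]_u$ for the arrow computed like $[\![\pi]\!]$, but with $\ulcorner u_a\urcorner$ in place of $\ulcorner\mathrm{id}\urcorner$ at each axiom $a$.

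**Lemma 1 (Sliding).** *Let $\pi$ be a DR-net of conclusion $A$, equipped with a quasi-indexing, and let $k\in\mathbb Z$. For each axiom $a$, whose conclusions $B^\perp,B$ have indexes $i,j$, put*
$$u_a=s^B_{k-j}\circ s^B_{k-i}.$$
*Then $s^A_k\circ[\![\pi]\!]=[\![\pi]\!]_u$.*

**Proof.** Let an edge of index $i$ carry the involution $s^B_{k-i}$ if its label is $B$, and $?s^B_{k-i}$ if its label is $\flat B$. At a modal link, the change of index in Definition 1 is the shift in Definition 2. So the involutions around each link other than an axiom have the following form.

| Link | On the premises | On the conclusion |
|---|---|---|
| one, bottom | | $\mathrm{id}$ |
| tensor | $f,\ g$ | $f\otimes g$ |
| par | $f,\ g$ | $f⅋g$ |
| paragraph | $f$ | $f$ |
| flat | $f$ | $?f$ |
| pax, why not | $?f$ on each | $?f$ |
| of course | $f$ | $!f$ |
| cut | $f,\ f^\perp$ | |

For a subderivation $\sigma$ of $\pi$, let $t_\sigma$ be the $⅋$ of the involutions carried by its conclusions. We prove by induction that
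$$t_\sigma\circ[\![\sigma]\!]=[\![\sigma]\!]_u.$$
The lemma is the case $\sigma=\pi$.

For an axiom, this is the first equation of (2). For one and the empty mix, $t_\sigma$ is an identity.

Otherwise, let $\sigma_1$ and possibly $\sigma_2$ be the immediate subderivations, with denotations $x,y$, and put $t_r=t_{\sigma_r}$. It suffices to show that composing with $t_\sigma$ amounts to replacing $x,y$ by $t_1x,t_2y$ in Table 1, because $t_1x=[\![\sigma_1]\!]_u$ and $t_2y=[\![\sigma_2]\!]_u$ by induction.

For bottom, par and paragraph, $t_\sigma=t_1$. For flat, why not, promotion, tensor and mix, the table above and naturality give, respectively,

$$\begin{aligned}
t_\sigma\circ(\mathrm{id}⅋\mathrm{der})\circ x&=(\mathrm{id}⅋\mathrm{der})\circ t_1x,\\
t_\sigma\circ(\mathrm{id}⅋\mathrm{ctr}_n)\circ x&=(\mathrm{id}⅋\mathrm{ctr}_n)\circ t_1x,\\
t_\sigma\circ\mathrm{prom}\circ{!x}\circ m_0&=\mathrm{prom}\circ{!(t_1x)}\circ m_0,\\
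t_\sigma\circ\mathrm{ten}\circ(x\otimes y)&=\mathrm{ten}\circ(t_1x\otimes t_2y),\\
t_\sigma\circ\mathrm{mix}\circ(x\otimes y)&=\mathrm{mix}\circ(t_1x\otimes t_2y).
\end{aligned}$$

Finally, consider a cut whose premises carry $f,f^\perp$. Since $f\circ f=\mathrm{id}$, the second equation of (2) gives $\mathrm{ev}\circ(f\otimes f^\perp)=\mathrm{ev}$. Therefore
$$t_\sigma\circ(\mathrm{id}⅋\mathrm{ev})=(\mathrm{id}⅋\mathrm{ev})\circ\bigl(t_\sigma⅋(f\otimes f^\perp)\bigr),$$
and we conclude as for the tensor. ∎

### 2.2. Semantic characterization of $\mathbf L^3$

**Theorem 2 (Semantic characterization).** *Let $\pi$ be a DR-net of conclusion $A$.*

1. *In every model, if $\pi\in\mathbf L^3$ then $[\![\pi]\!]\in(\!|A|\!)$.*
2. *If $\pi$ is cut-free and the model is swap-sensitive, then $[\![\pi]\!]\in(\!|A|\!)$ iff $\pi_\eta\in\mathbf L^3$. Unless $\pi$ is exceptional, this holds iff $\pi\in\mathbf L^3$.*

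**Proof.** For point 1, apply Lemma 1 to a quasi-indexing in which all axioms are matched. Each $u_a$ is the square of an involution, hence an identity. So $s^A_k\circ[\![\pi]\!]=[\![\pi]\!]$ for every $k$.

In point 2, the last assertion follows from (1). For the first, since $[\![\pi]\!]=[\![\pi_\eta]\!]$, we may assume that $\pi$ has atomic axioms. By point 1, only the case $\pi\notin\mathbf L^3$ remains.

Let $k$ be one of the indexes of a mismatched axiom. The set $S_k$ of axioms with exactly one conclusion of index $k$ is then non-empty. In Lemma 1 we have $u_a=\gamma$ for $a\in S_k$, and $u_a=\mathrm{id}$ otherwise. Hence, by swap-sensitivity,
$$s^A_k\circ[\![\pi]\!]=[\![\pi]\!]_u=\mathcal X(\pi^{S_k})\ne\mathcal X(\pi^\bullet)=[\![\pi]\!].\qquad∎$$

### 2.3. The hypotheses

**Exceptional nets.** If $\pi$ is exceptional, then $\pi\notin\mathbf L^3$ and $\pi_\eta\in\mathbf L^3$. By point 1, $[\![\pi]\!]=[\![\pi_\eta]\!]\in(\!|A|\!)$. So the equivalence stated in BMT's Theorem 26 fails for every exceptional net, in every model.

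Such nets exist. Start from the axiom $\vdash\bot,1$ and apply flat, why not and par to obtain $\vdash{?\bot}⅋1$. The axiom has indexes $1$ and $0$. Yet every $s_k^{?\bot⅋1}$ is an identity, since the formula has no atoms.

The step of the original proof that fails here is in Lemma 22, where a mismatch is taken to survive $\eta$-expansion. The issue does not arise in the unit-free syntax of Baillot and Mazza (2010).

**Swap-sensitivity.** This hypothesis cannot be weakened to *non-triviality*, that is, to the existence of two proofs of one formula with different denotations.

Consider $\mathbf{Set}\times\mathbf{Set}^{\mathrm{op}}$, the Chu construction on a singleton $*$ (Barr, 1991). Here $(P,N)^\perp=(N,P)$ and $1=\bot=(*,*)$. The strong monoidal functor $P\mapsto(P,*)$ is left adjoint to the first projection. This gives a model with $!(P,N)=(P,*)$ and $?(P,N)=(*,N)$. It is non-trivial, because $\gamma\ne\mathrm{id}$ for $\Xi=(\{0,1\},*)$.

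In this model there is exactly one arrow $1\to{?U}$ for each $U$. So the denotation of the cut-free net of conclusion $?({?Z^\perp}⅋Z)$ with one atomic axiom is fixed by all the involutions, although its axiom has indexes $2$ and $1$.

## 3. Companion Results

### 3.1. Interactive characterization of $\mathbf L^3$

The sliding of Lemma 1 can also be carried out by cut-elimination. The reduction below is that of BMT's Lemma 20. Running it directly on a test, instead of an identity, removes the need to trace residues. We use the usual cut-elimination steps for nets and their confluence (Girard, 1987; Danos, 1990). The paragraph step just erases two paragraph links.

**Definition 4 (Test).** Let $\iota$ be the $\eta$-expansion of the axiom $\vdash A^\perp,A$. The *test* $\theta^A_k$ is $\iota^S$, where $S$ is the set of axioms of $\iota$ whose conclusions have index $k$.

The following is BMT's Theorem 23, with the same correction as before.

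**Theorem 3 (Interactive characterization).** *Let $\pi$ be a cut-free DR-net of conclusion $A$. Then $\pi_\eta\in\mathbf L^3$ iff, for all $k\in\mathbb N$, the cut of $\pi_\eta^\bullet$ against $\theta^A_k$ reduces to $\pi_\eta^\bullet$.*

**Proof.** Assume $\pi=\pi_\eta$ and fix $k$. Let $e$ be an edge of $\pi$ of index $i$, labelled by a formula $B$. To *test* $e$ is to cut the corresponding edge of $\pi^\bullet$ against $\theta^B_{k-i}$, whose other conclusion takes the place of that edge. Initially only the conclusion is tested.

Suppose a tested edge is the conclusion of a link $l$ of $\pi$ other than an axiom. The test ends with a link dual to $l$ and a link of the same kind as $l$. One reduction step removes $l$ and its dual, and leaves the other link in the place of $l$. The rest of the test moves as follows.

- If $l$ is a unit, tensor, par or paragraph link, its premises, if any, become tested.
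- If $l$ is an of course link, the dual why not link is unary. The contents of the box of $l$ enter the box of the test exactly once, and the premise of $l$ becomes tested.
- If $l$ is a why not link, the contents of the box of the test are copied once for each flat link above $l$. The premises of these flat links become tested.

Repeating this, we reach the net in which exactly the conclusions of the axioms of $\pi$ are tested. Each axiom has become a straight net cut between two others, each of which is crossed if the corresponding index is $k$ and straight otherwise. Two crossings cancel, so the normal form is $\pi^{S_k}$, with $S_k$ as in the proof of Theorem 2.

If $S_k\neq\emptyset$, then $\pi^{S_k}$ has an axiom joining a left premise to a right premise, whereas $\pi^\bullet$ has none. By confluence, the cut therefore reduces to $\pi^\bullet$ iff $S_k=\emptyset$. Since indexes are non-negative, this holds for all $k\in\mathbb N$ iff $\pi\in\mathbf L^3$. ∎

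### 3.2. Geometric characterization of $\mathbf L^3$

The *$⅋$-closure* of a DR-net joins its conclusions by par links. A cycle of the underlying undirected graph is *balanced* if it crosses modal links from premise to conclusion as often as from conclusion to premise. BMT's Theorem 17 is an instance of the classical criterion for the existence of a potential on a graph.

**Theorem 4 (Geometric characterization).** *A DR-net is in $\mathbf L^3$ iff all cycles of its $⅋$-closure are balanced.*

**Proof.** Closure does not affect membership in $\mathbf L^3$, so assume the net has at most one conclusion. Give an edge from a link $l$ to a link $l'$ weight $1$ if $l'$ is modal, and weight $0$ otherwise.

Up to an additive constant, a quasi-indexing with all axioms matched amounts to an integer function $h$ on links such that each edge from $l$ to $l'$ has weight $h(l)-h(l')$. Here $h(l)$ is the index of the conclusions of $l$, or of its premises if $l$ is a cut.

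If $h$ exists, the signed sum of the weights around each cycle is zero. Conversely, if these sums vanish, define $h$ along a spanning forest. Each remaining edge closes a cycle, and so satisfies its equation.

A modal link contributes $+1$ to the signed sum when crossed from premise to conclusion, $-1$ in the opposite direction, and $0$ from premise to premise. So the sum vanishes iff the cycle is balanced. ∎

### 3.3. Building stratified models

Let $\mathrm{Inv}(\mathcal A)$ be the category of pairs $(U,s)$, where $s=(s_k)_{k\in\mathbb Z}$ is a sequence of involutions of an object $U$ of $\mathcal A$. Its arrows $(U,s)\to(V,t)$ are the $f:U\to V$ with $t_kfs_k=f$ for all $k$. The *shift* functor $\S$ sends $(U,s)$ to $(U,(s_{k-1})_k)$ and is the identity on arrows.

A *model of stratified linear logic* is a model of linear logic with an endofunctor commuting, up to natural isomorphism, with $\bot$, $\otimes$, $\multimap$, $!$ and finite products. It is *degenerate* if that endofunctor is isomorphic to the identity.

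The next statement combines BMT's Theorems 13 and 15. The lifting is their pointwise construction, familiar from group actions. Using products for non-degeneracy avoids their computation on nets.

**Theorem 5 (Stratified models).** *If $\mathcal L$ is a model of linear logic, so is $\mathrm{Inv}(\mathcal L)$, and the shift makes it a model of stratified linear logic. This model is non-degenerate whenever $\mathcal L$ has two distinct parallel arrows, in particular whenever $\mathcal L$ is non-trivial.*

**Proof.** A functor $F$, of any arity and variance, lifts by
$$F((U,s),(V,t),\dots)=\bigl(F(U,V,\dots),(F(s_k,t_k,\dots))_k\bigr).$$
Constants receive identity involutions. The components of a natural transformation between covariant functors commute with these involutions, by naturality, so such transformations lift too. Equations are preserved, since composition is unchanged.

Symmetric monoidal structures, finite products and symmetric monoidal adjunctions are all specified by such functors, transformations and equations. They therefore lift from $\mathcal L$ and $\mathcal M$ to $\mathrm{Inv}(\mathcal L)$ and $\mathrm{Inv}(\mathcal M)$.

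Given $(U,s)$, $(V,t)$ and $(W,r)$, currying turns the operation $f\mapsto r_kf(s_k\otimes t_k)$ into $g\mapsto(t_k\multimap r_k)gs_k$. It thus restricts to a bijection between their common fixed points, which proves closure. The canonical natural isomorphism $U\to U^{\perp\perp}$ lifts together with its inverse, so $\bot$ is dualizing. The shift only renumbers sequences, so it commutes strictly with every lifted functor.

Finally, let $f\ne g:U\to V$. The symmetry $c$ of the product $V\mathbin{\&}V$ sends $\langle f,g\rangle$ to $\langle g,f\rangle$, so $c\ne\mathrm{id}$. Put $s_0=c$ and $s_k=\mathrm{id}$ for $k\neq0$. Any arrow $h$ from $(V\mathbin{\&}V,s)$ to its shift satisfies $hc=h$, and so is not invertible. ∎

## Appendix A. The Natural Families of Table 1

We recall the standard constructions, so that their naturality can be checked directly.

In any model, $!$ is a monoidal comonad. It comes with an arrow $m_0:1\to{!1}$ and natural maps
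$$\varepsilon:{!U}\to U,\qquad\delta:{!U}\to{!!U},\qquad m:{!U}\otimes{!V}\to{!(U\otimes V)}.$$
The diagonals of $\mathcal M$ also give natural maps ${!U}\to({!U})^{\otimes n}$ for $n\ge0$ (Melliès, 2009). The family $\mathrm{der}$ is the dual of $\varepsilon$, and the $\mathrm{ctr}_n$ are the duals of these last maps.

Reading $G⅋U$ as $G^\perp\multimap U$, the family $\mathrm{ten}$ is the canonical map
$$(G^\perp\multimap U)\otimes(D^\perp\multimap V)\to(G^\perp\otimes D^\perp)\multimap(U\otimes V).$$
The family $\mathrm{mix}$ is obtained from it by taking $U=V=\bot$ and applying a fixed arrow $\bot\to1$ to one factor.

For promotion, put $H={!(V_1^\perp)}\otimes\cdots\otimes{!(V_n^\perp)}$, so that ${?V_1}⅋\cdots⅋{?V_n}⅋U$ is $H\multimap U$. From $\delta$, $m$ and $m_0$ one obtains a map $H\to{!H}$, natural in the $V_i$. Then $\mathrm{prom}$ is the currying of
$${!(H\multimap U)}\otimes H\longrightarrow{!(H\multimap U)}\otimes{!H}\xrightarrow{\ m\ }{!((H\multimap U)\otimes H)}\xrightarrow{\ !\mathrm{eval}\ }{!U}.$$
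It is natural in $U$ and in the $V_i$ because $H\to{!H}$, $m$ and currying are natural.
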